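\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Cos}{Cos}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Linking modular knots through the cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

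\begin{document}

\begin{abstract}
Modular knots are the closed orbits of the geodesic flow of the modular orbifold, seen inside the $3$-sphere.
C.-L. Simon proved that the linking number of two of them is the limit of a trigonometric sum over the intersections of their geodesics, as the cusp opens into a wider and wider funnel.

We give a short proof which needs neither the Lorenz template nor translation lengths on trees.
The linking number is read on an explicit singular surface, made of an annulus in a stable leaf and of rectangles and triangles reaching the cusp.
The limit of the angles comes from the fact that the two deformed generators, once rescaled, tend to the same matrix of rank one.
\end{abstract}

\maketitle

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Context and motivation}

Let $\Gamma=\PSL_2(\Z)$ act on the upper half-plane $\HH$, and let $\UU=\Gamma\backslash T^1\HH$.
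The Eisenstein series identify $\UU$ with the complement of a trefoil in $\Sph$.
The unit vectors tangent to the oriented axis of a primitive hyperbolic $A\in\Gamma$ project to an oriented knot $k_A\subset \UU$, the \emph{modular knot} of its conjugacy class.

\'E. Ghys \cite{Ghys} computed how these knots link with the trefoil, showed that they can all be isotoped at once onto the Lorenz template, and raised the problem of understanding their mutual linking numbers $\lk(A,B)$.
W. Duke, \"O. Imamo\={g}lu and \'A. T\'oth \cite{DIT} solved it for the symmetric cycles $k_A+k_{A^{-1}}$, which bound inside $\UU$.
For the knots themselves, C.-L. Simon \cite{Simon} found several formulae, and we shall reprove the main one.

\subsection*{Angles at the boundary of the character variety}

Opening the cusp produces discrete faithful representations $A\mapsto A_q$ of $\Gamma$ in $\PSL_2(\R)$, indexed by $q>0$, under which the generators $L=L_1$ and $R=R_1$ become
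\begin{equation*}
    L_q=\begin{pmatrix} q&0\\ 1&q^{-1}\end{pmatrix},
    \qquad
    R_q=\begin{pmatrix} q&1\\ 0&q^{-1}\end{pmatrix}.
\end{equation*}
Two geodesics of $\HH$ are said to \emph{cross} if they meet transversally.
Given primitive hyperbolic $A,B\in\Gamma$, consider the pairs $(A',B')$ formed by a conjugate of $A$ and a conjugate of $B$ such that the oriented axes of $A'_q$ and $B'_q$ cross, and let $\theta_q\in\,]0,\pi[$ be their angle.
Summing over these pairs modulo simultaneous conjugation by $\Gamma$, put
\begin{equation*}
    \Link_q(A,B)=\tfrac12\sum \left(\cos\tfrac{\theta_q}{2}\right)^2,
    \qquad
    \Cos_q(A,B)=\tfrac12\sum\cos\theta_q.
\end{equation*}
The number of terms at $q=1$ is the intersection number $I(A,B)$ of the two modular geodesics.

\begin{Theorem}[Simon's limit formulae \cite{Simon}]
\label{Thm:main}
All primitive hyperbolic $A,B\in\Gamma$ satisfy
\begin{align*}
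    \lim_{q\to\infty}\Link_q(A,B)&=\lk(A,B),\\
    \lim_{q\to\infty}\Cos_q(A,B)&=\lk(A,B)-\lk(A^{-1},B)=2\lk(A,B)-\tfrac12 I(A,B).
\end{align*}
\end{Theorem}

We allow $B$ to be conjugate to $A$ or to $A^{-1}$, so self-linking numbers may occur.
Our orientation of $\Sph$ and our framing, fixed in \S\ref{subsec:conventions}, agree with those of \cite{Simon} by Remark \ref{Rem:conventions}.

\subsection*{From the template to the cusp}

Both sides of the first formula will be compared with one integer.
Write $\alpha_-$ and $\alpha_+$ for the repelling and attracting ends of an oriented axis $\alpha$.
Let $\cA$ and $\cB$ be the sets of oriented axes of the conjugates of $A$ and of $B$, and define
\begin{equation}
\label{eq:N}
    N(A,B)=\#\left\{(\alpha,\beta)\in\cA\times\cB \;\middle|\; \beta_-<-1<\alpha_-<0<\beta_+<\alpha_+\right\}.
\end{equation}

The equality $\lk=N$ is known, in the language of $\{L,R\}$-words.
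It is due to Simon, and was found again by J. Rickards \cite[Theorem 2.3]{Rickards}, whose version is the closest to \eqref{eq:N}.
Both authors invoke the isotopy theorem of Ghys, then count crossings on the template of Birman and Williams \cite{BW}.
The recent formula of T. Matsusaka \cite{Matsusaka} in terms of modular integrals is in turn deduced from Simon's.
Here we prove $\lk=N$ from the definition of the linking number.
We slide $k_A$ inside its stable leaf, which contains no other modular knot, until it breaks into loops lying over Farey edges.
Each loop bounds a rectangle and a triangle, and \eqref{eq:N} lists the points where $k_B$ pierces the rectangles.

To find the limit of the angles, \cite{Simon} writes $\cos\theta_q$ in terms of traces, identifies their degrees in $q$ with translation lengths on a tree, and compares the lengths of $AB$ and $AB^{-1}$ by a result of F. Paulin \cite{Paulin, ConderPaulin}.
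We replace this by the remark that $q^{-1}L_q$ and $q^{-1}R_q$ have the same limit, of rank one.

The proof uses no result of the papers just cited.
It takes for granted only the classical embedding $\UU\subset\Sph$, and textbook facts about the Farey triangulation and Fuchsian groups.

Several of its ideas have earlier sources.
Locating a crossing at the first edge common to two axes is done in \cite{Simon} and \cite{Rickards}.
Breaking a path into Farey edges is Manin's continued fraction trick \cite{Manin}.
Surfaces bounded by periodic orbits, assembled from transverse polygons and bands tangent to the flow, appear in the work of D. Fried \cite{Fried}; see also \cite[\S5]{Marty} for linking numbers computed from Markov partitions.
Finally, the axes crossing a geodesic between two cusps, recorded by their attracting ends, also index the cocycle of \cite{Matsusaka}, which refines that of \cite{DIT}.

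\section{The modular group and the Farey triangulation}

\subsection{Positive axes}
\label{subsec:positive}

We recall some classical facts, for which one may consult \cite{Series}.
The words \emph{edge} and \emph{triangle} will refer to the Farey triangulation of $\HH$, whose vertices are the rational points of $\RP$.
The group $\Gamma$ acts simply transitively on oriented edges.
Denote by $e$ the edge from $0$ to $\infty$, and by $\Delta$ the triangle $(-1,0,\infty)$ on its left.

The ends of the axis of a hyperbolic element of $\Gamma$ are conjugate quadratic irrationals, so each determines the other.
The axis runs through a bi-infinite sequence of triangles, crossing two sides of each, and the edges that it crosses shrink to its two ends.
If the element is primitive, then it generates the stabiliser of its oriented axis.

Call an axis $\alpha$ \emph{positive} when $\alpha_-<0<\alpha_+$, that is, when it leaves $\Delta$ through $e$.
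It enters $\Delta$ through the side $(-1,0)$ if $\alpha_->-1$, and through the side $(-1,\infty)$ if $\alpha_-<-1$.

Let $\gamma$ be the axis of a primitive hyperbolic $A$.
For each triangle crossed by $\gamma$, a unique $g\in\Gamma$ sends this triangle to $\Delta$ and its exit side to $e$.
These are exactly the $g$ for which $g\gamma$ is positive, and two of them yield the same axis if and only if they lie in the same coset $g\langle A\rangle$.
Hence we have a bijection between finite sets:
\begin{equation}
\label{eq:bijection}
    \{\text{triangles crossed by }\gamma\}/\langle A\rangle
    \;\longleftrightarrow\;
    \{\text{positive axes in }\cA\}.
\end{equation}

\begin{Lemma}[Positive axes and words]
\label{Lem:word}
A hyperbolic $C\in\Gamma$ with positive axis is a non-empty product of the matrices $L$ and $R$.
\end{Lemma}

\begin{proof}
Orient the edges met by the axis so that it crosses them from left to right.
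The one following $e$ is $Le=(0,1)$ or $Re=(1,\infty)$.
By induction, those following $e$ are $X_1e,\ X_1X_2e,\dots$ with $X_k\in\{L,R\}$.
One of them is $Ce$, so $C=X_1\cdots X_n$ for some $n\ge1$.
\end{proof}

\subsection{A normal form for crossings}

From now on $A,B\in\Gamma$ are primitive and hyperbolic.
A \emph{crossing} is a $\Gamma$-orbit of pairs $(\alpha,\beta)\in\cA\times\cB$ which cross; there are $I(A,B)$ of them.

The intersection point of such a pair lies in a closed triangle.
Each axis crosses two of its three sides, so some edge is crossed by both.
There are finitely many such edges, because those crossed by $\alpha$ shrink to $\alpha_\pm$, which are not ends of $\beta$.
Therefore every crossing has a unique \emph{normal representative} $(\alpha,\beta)$, for which $\alpha$ is positive and $e$ is the first edge along $\alpha$ to be crossed by $\beta$.
We call the crossing \emph{concordant} if $\beta$ is positive too.
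Otherwise the reverse of $\beta$ is positive.
In particular $I(A,B)$ is finite, by \eqref{eq:bijection}.

\begin{Lemma}[Counting concordant crossings]
\label{Lem:count}
There are $N(A,B)+N(B,A)$ concordant crossings.
\end{Lemma}

\begin{proof}
Let $\alpha\in\cA$ and $\beta\in\cB$ be positive.
If they enter $\Delta$ through the same side, then $e$ is not their first common edge.
If they enter through different sides, then it is, because the earlier edges along $\alpha$ lie in the closed half-plane behind its entry side, which $\beta$ avoids.
So we must count the pairs of positive axes such that $-1$ separates $\alpha_-$ from $\beta_-$, and whose ends are interlaced.
These are the pairs satisfying the inequalities in \eqref{eq:N}, or the same with $\alpha$ and $\beta$ exchanged.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\fill[black!10] (-1,2) -- (-1,0) arc (180:0:0.5) -- (0,2) -- cycle;
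\draw (-2.4,0) -- (2.7,0);
\draw[very thick] (-1,0) -- (-1,2);
\draw (0,0) -- (0,2);
\draw (-1,0) arc (180:0:0.5);
\draw[red, thick, ->] (-0.55,0) arc (180:0:1.4);
\draw[blue, thick, ->] (-1.9,0) arc (180:0:1.4);
\node[left] at (-1,1.8) {$f$};
\node[right] at (0,1.8) {$e$};
\node at (-0.5,1.8) {$\Delta$};
\node[below] at (-1.05,0) {$-1$};
\node[below] at (0,0) {$0$};
\node[below, red] at (-0.52,-0.03) {$\alpha_-$};
\node[below, red] at (2.25,-0.03) {$\alpha_+$};
\node[below, blue] at (-1.9,0) {$\beta_-$};
\node[below, blue] at (0.9,0) {$\beta_+$};
\end{tikzpicture}
\caption{A pair counted by $N(A,B)$. The side $f$ of $\Delta$ lies on the left of $\alpha$ and is crossed by $\beta$.}
\label{fig:pair}
\end{figure}

\section{From angles to concordant crossings}

The group $\Gamma=\Z/2*\Z/3$ is generated by $S\colon z\mapsto -1/z$ and $T\colon z\mapsto 1-1/z$, with $R=TS^{-1}$ and $L=T^{-1}S$.
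The deformation keeps $S$ and replaces $T$ by $T_q\colon z\mapsto q-q^2/z$.
Thus $T_q$ rotates the ideal triangle $(0,q,\infty)$, while $S$ is a half-turn about a point on one of its sides.
By ping-pong, distinct cosets of $\langle T\rangle$ move this triangle to triangles with disjoint interiors, which is why the representation is discrete and faithful.

\begin{Lemma}[Limit of the angles]
\label{Lem:angles}
For every $q>0$, the sums $\Link_q(A,B)$ and $\Cos_q(A,B)$ are indexed by the crossings.
As $q\to\infty$, the angle $\theta_q$ tends to $0$ at the concordant crossings and to $\pi$ at the others.
\end{Lemma}

\begin{proof}
A hyperbolic $C\in\Gamma$ is conjugate to a word of length $n\ge 1$ in $L$ and $R$ by Lemma \ref{Lem:word}.
The same word in $L_q$ and $R_q$ has trace at least $q^n+q^{-n}$, which exceeds $2$ for $q\neq1$.
So $C_q$ is always hyperbolic, and its fixed points depend continuously on $q$.

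Let $A',B'$ be conjugates of $A,B$.
If they commute, then $A'_q$ and $B'_q$ have the same fixed points and their axes never cross.
If not, then $A'_q$ and $B'_q$ cannot share two fixed points by faithfulness, and two hyperbolic elements of a discrete group never share exactly one \cite[Theorem 5.1.2]{Beardon}.
The four fixed points thus remain distinct, so their cyclic order is constant.
This proves the first assertion.

Geodesics from $a_-$ to $a_+$ and from $b_-$ to $b_+$ which cross at an angle $\theta$ satisfy
\begin{equation}
\label{eq:cross-ratio}
    \left(\cos\tfrac{\theta}{2}\right)^2=\frac{a_+-b_-}{a_+-a_-}\cdot\frac{b_+-a_-}{b_+-b_-}.
\end{equation}
Indeed the right side is a cross-ratio, so it may be evaluated in the disc with $a_\pm=\pm1$ and $b_\pm=\pm e^{i\theta}$.

Now $q^{-1}L_q$ and $q^{-1}R_q$ both tend to $P=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$.
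If $C$ has a positive axis, then it is a word of some length $n$ in $L$ and $R$, so $q^{-n}C_q\to P^n=P$.
The eigenvalues of $P$ are simple, so the attracting and repelling fixed points of $C_q$ tend to $\infty$ and $0$ respectively.
For the normal representative of a concordant crossing, both factors in \eqref{eq:cross-ratio} therefore tend to $1$, and $\theta_q\to0$.
For any other crossing the same applies after reversing $\beta$, which gives $\pi-\theta_q\to0$.
\end{proof}

\section{The unit tangent bundle inside the sphere}

\subsection{Filling in the cusp}

View $\Sph$ as the quotient of $\CC^2\setminus\{0\}$ by the scalings $(a,b)\mapsto(s^2a,s^3b)$ with $s>0$.
Let $E_4$ and $E_6$ be the Eisenstein series, normalised so that they tend to $1$ when $\operatorname{Im}z\to\infty$.
To a non-zero tangent vector $v\in\CC$ at $z\in\HH$ associate the point
\begin{equation*}
    \left[v^2E_4(z),\ v^3E_6(z)\right]\in\Sph.
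\end{equation*}
Up to positive constants, these coordinates are the invariants $g_2,g_3$ of the lattice $v^{-1/2}(\Z+\Z z)$.
This map induces the classical diffeomorphism from $\UU$ onto the complement of the trefoil $\{a^3=b^2\}$, see \cite[\S10]{Milnor}.

Identify $T^1\HH$ with $\HH\times\RP$, the pair $(z,\xi)$ being the unit vector at $z=x+iy$ which points towards $\xi$.
The action of $\Gamma$ is diagonal, and the sets $\HH\times\{\xi\}$ are the (weak) stable leaves of the geodesic flow.
We obtain a $\Gamma$-invariant local diffeomorphism $\Phi\colon\HH\times\RP\to\Sph$, such that
\begin{equation}
\label{eq:preimage}
    \Phi^{-1}(k_B)=\bigsqcup_{\beta\in\cB}\beta\times\{\beta_+\}.
\end{equation}
In what follows, edges and triangles are compactified by their ideal vertices.

\begin{Lemma}[Extension to the vertices]
\label{Lem:cusp}
Let $z$ tend to a vertex $r$ of a triangle while staying in that triangle.
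Then for every $\xi$, the point $\Phi(z,\xi)$ has a limit $\Phi(r,\xi)$ on the trefoil.
For $\xi\ne r$ this limit is $p=[-1,i]$, and the convergence is uniform on compact subsets of $\RP\setminus\{r\}$.
\end{Lemma}

\begin{proof}
By invariance we may assume $r=\infty$, so that $x$ is bounded and $y\to\infty$.
If $\xi=\infty$, the direction of the vector is $v=i$.
If $\xi\in\R$, it is $v=i(z-\xi)^2/y^2$, which tends to $-i$ uniformly for bounded $\xi$.
Since $E_4(z),E_6(z)\to1$, the limits are $[-1,-i]$ and $[-1,i]$ respectively.
\end{proof}

\subsection{Orientation and framing}
\label{subsec:conventions}

The group $\Gamma$ preserves the orientations of $\HH$ and $\RP$.
We orient $\Sph$ by declaring the image under $\Phi$ of the frame $(\partial_\xi,\partial_y,\partial_x)$ to be positive.
For a cycle $c$ in $\Sph\setminus k_B$, the linking number $\lk(c,k_B)$ is the algebraic intersection with $k_B$ of any $2$-chain bounded by $c$.
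It depends additively on the homology class of $c$ in $\Sph\setminus k_B$.

\begin{Definition}
\label{Def:lk}
Let $\gamma$ be the axis of $A$, and $\gamma'$ a nearby equidistant curve on its left.
Let $k'_A$ be the image of $\gamma'/\langle A\rangle$ under $\Phi(\cdot,\gamma_+)$, a parallel copy of $k_A$ in its stable leaf.
We set $\lk(A,B)=\lk(k'_A,k_B)$.
\end{Definition}

This is the usual linking number of $k_A$ and $k_B$ when these knots are distinct, and a self-linking number when they coincide.
In both cases $\lk(A,B)=\lk(B,A)$.

\section{A singular surface bounded by a modular knot}

\begin{Proposition}[Linking number as a count of axes]
\label{Prop:link}
All primitive hyperbolic $A,B\in\Gamma$ satisfy $\lk(A,B)=N(A,B)$.
\end{Proposition}

\begin{proof}
Let $f=\{-1+iy\mid 0\le y\le\infty\}$ be the side of $\Delta$ running from $-1$ to $\infty$.
For real $\xi\ge0$, the restriction of $\Phi$ to $f\times\{\xi\}$ is a loop $\ell_\xi$ based at $p$, by Lemma \ref{Lem:cusp}.
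The same lemma shows that the three maps considered below are continuous, and that they send ideal points to the trefoil, away from $k_B$.

\smallskip
\emph{The annulus.}
Cut the triangles crossed by the axis $\gamma$ of $A$ along $\gamma$, and keep the pieces on its left.
They form a strip, whose quotient by $\langle A\rangle$ is a compact annulus.
One boundary circle is $\gamma/\langle A\rangle$.
The other consists of the sides of these triangles which lie entirely on the left of $\gamma$; there are some, since $A$ fixes no vertex.

As $A$ fixes $\gamma_+$, the map $\Phi(\cdot,\gamma_+)$ descends to the annulus.
By \eqref{eq:preimage} it can meet $k_B$ only along the first circle, because $\beta_+=\gamma_+$ forces $\beta=\gamma$.
Hence $k'_A$ is homotopic in $\Sph\setminus k_B$ to the image of the second circle.

To describe this image, move each triangle to $\Delta$ as in \eqref{eq:bijection}, so that $\gamma$ becomes a positive axis $\alpha\in\cA$.
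If $\alpha_-<-1$, then the uncrossed side is $(-1,0)$, which lies on the right of $\alpha$ and contributes nothing.
If $\alpha_->-1$, then the uncrossed side is $f$, which lies on the left of $\alpha$ (see Figure \ref{fig:pair}).
It is travelled from the entry side to the exit side, that is from $-1$ to $\infty$, so it contributes $\ell_{\alpha_+}$.
Consequently
\begin{equation}
\label{eq:annulus}
    \lk(A,B)=\sum_{\substack{\alpha\in\cA\\ -1<\alpha_-<0<\alpha_+}}\lk(\ell_{\alpha_+},k_B).
\end{equation}

\smallskip
\emph{The triangle.}
The image of $\Delta\times\{0\}$ avoids $k_B$ by \eqref{eq:preimage}, since $0$ is rational.
The element $L$ fixes $0$ and sends the edge $(-1,0)$ to the edge $(\infty,0)$.
So $\Phi(\cdot,0)$ maps the edge path $-1\to0\to\infty$ to a path followed by its reverse.
This edge path is homotopic to $f$ in $\Delta$ with fixed ends, whence
\begin{equation}
\label{eq:triangle}
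    \lk(\ell_0,k_B)=0.
\end{equation}

\smallskip
\emph{The rectangle.}
For $\alpha$ as in \eqref{eq:annulus}, orient $f\times[0,\alpha_+]$ by $(\partial_\xi,\partial_y)$.
The map $\Phi$ collapses its two ideal sides to $p$, so it defines a $2$-chain with boundary $\ell_{\alpha_+}-\ell_0$.
This boundary avoids $k_B$, as we have just seen.
A line $\beta\times\{\beta_+\}$ of \eqref{eq:preimage} meets the rectangle if and only if $0<\beta_+<\alpha_+$ and $\beta_-<-1$.
It then does so once, transversally, and with $x$ increasing, so the intersection is positive.
Thus
\begin{equation}
\label{eq:rectangle}
    \lk(\ell_{\alpha_+},k_B)-\lk(\ell_0,k_B)=\#\{\beta\in\cB\mid \beta_-<-1,\ 0<\beta_+<\alpha_+\}.
\end{equation}

Substituting \eqref{eq:triangle} and \eqref{eq:rectangle} in \eqref{eq:annulus} gives the count \eqref{eq:N}.
\end{proof}

\section{The linking function at the boundary point}

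\begin{proof}[Proof of Theorem \ref{Thm:main}]
By Lemma \ref{Lem:angles}, the finite sum $2\Link_q(A,B)$ tends to the number of concordant crossings.
By Lemma \ref{Lem:count} and Proposition \ref{Prop:link}, this number is
\begin{equation*}
    N(A,B)+N(B,A)=\lk(A,B)+\lk(B,A)=2\lk(A,B).
\end{equation*}
This is the first formula.
Replacing $A$ by $A^{-1}$ changes each angle $\theta$ into $\pi-\theta$, so the identities $\cos\theta=\cos^2\frac{\theta}{2}-\cos^2\frac{\pi-\theta}{2}=2\cos^2\frac{\theta}{2}-1$ give
\begin{equation*}
    \Cos_q(A,B)=\Link_q(A,B)-\Link_q(A^{-1},B)=2\Link_q(A,B)-\tfrac12I(A,B).
\end{equation*}
Letting $q\to\infty$ yields the second formula.
\end{proof}

\begin{Remark}[Comparison of conventions]
\label{Rem:conventions}
In \cite{Simon} the sphere is oriented so that modular knots link positively, and this is our orientation by Proposition \ref{Prop:link}.
The opposite one, used in \cite{Rickards}, changes the sign of all linking numbers.

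The self-linking number of \cite{Simon} is that of the Lorenz knot with the same cyclic word as $A$, framed by the template.
In the standard diagram of a Lorenz knot \cite{BW}, this is the blackboard framing and all crossings are positive, so that number is the number of crossings of the diagram.
Its strands arrive on the branch line in the lexicographic order (with $L<R$) of the cyclic permutations of the word, and the last letter tells from which ear they come.
So there is one crossing for each pair of cyclic permutations $A'>A''$ such that $A'$ ends with $L$ and $A''$ with $R$.

On the other hand, the positive axes $\alpha\in\cA$ are the axes of these cyclic permutations, by \eqref{eq:bijection} and the proof of Lemma \ref{Lem:word}.
The maps $L,R$ send $]0,\infty[$ increasingly onto $]0,1[$ and $]1,\infty[$, so the points $\alpha_+$ are ordered lexicographically.
The maps $L^{-1},R^{-1}$ send $]-\infty,0[$ onto $]-1,0[$ and $]-\infty,-1[$, so $\alpha_->-1$ exactly when the last letter is $L$.
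The diagram therefore has $N(A,A)$ crossings, and the self-linking number of \cite{Simon} equals that of Definition \ref{Def:lk}.

For instance $A=RLL$ has $N(A,A)=2$, from the pairs $RLL>LLR$ and $LRL>LLR$.
Its inverse is conjugate to $RRL$, and $N(A,A^{-1})=1$ from the pair $RLL>LRR$.
Hence $I(A,A)=2(2+1)=6$, as found in \cite{Simon}.
\end{Remark}

\end{document}
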